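\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremmain}{Main Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{question}{Question}

\def\C{\mathbb C}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\An{\mathcal A}
\def\eps{\varepsilon}
\def\interior{\operatorname{int}}
\def\orb{\operatorname{orb}}

\begin{document}
\title[Antimonotonicity for interval maps]{Antimonotonicity for generic families of smooth interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the early 1990s, Dawson, Grebogi, Yorke, Kan and Ko\c{c}ak put forward the {\em Antimonotonicity Conjecture}: once a chaotic attractor of a smooth interval map contains two independent critical points, varying a parameter must both create and destroy periodic orbits. The analogous statement for homoclinic tangencies of dissipative surface diffeomorphisms was proved by Kan, Ko\c{c}ak \& Yorke in 1992. We prove the conjecture for generic $C^r$ families of interval maps, $3\le r\le\infty$, with any number of critical points. We also show that in this situation the topological entropy is not monotone on any neighborhood of the parameter.
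\end{abstract}
\maketitle

\section{Introduction and Statement of Results.}

Let $f_t$ be a one-parameter family of smooth maps of a compact interval $I$. As $t$ increases, periodic orbits appear and disappear in bifurcations, and the topological entropy $h_{top}(f_t)$ changes with them. The simplest behavior one could hope for is that all bifurcations go the same way.
\begin{equation}\label{eq:question}
\text{When does increasing $t$ only add periodic orbits and entropy?}
\end{equation}
The quadratic family behaves like this, see \cite{DH,MT}. For polynomials with several critical points, all of them real, Milnor \& Tresser \cite{MTr} (in degree three) and Bruin \& van Strien \cite{BvS} (in every degree) proved that the level sets of the entropy are connected. That is a statement about the whole parameter space, and it leaves open what happens along a smooth curve.

In dimension two the answer to \eqref{eq:question} is negative in a strong sense. Kan, Ko\c{c}ak \& Yorke \cite{KKY} showed that near a non-degenerate homoclinic tangency of a family of dissipative diffeomorphisms, orbits are both created and annihilated infinitely often. Dawson \& Grebogi \cite{DG} observed the same phenomenon for cubic maps. This led to the following conjecture, see \cite{DGYKK,DGK} and also \cite{DGMT}.

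\begin{quote}
{\bf Antimonotonicity Conjecture:} Suppose that, for some parameter in a smooth family of interval maps, two independent critical points lie in the interior of one chaotic attractor. Then, generically, periodic orbits are both created and annihilated infinitely often near that parameter.
\end{quote}

The papers \cite{DG,DGK} support this with numerical experiments and with a geometric mechanism, which operates when one critical point is mapped onto another. It was proved in \cite{BvS2} that the entropy of polynomials need not be monotone as a function of one critical value. What has been missing is a reason why the mechanism should be present near an {\em arbitrary} chaotic attractor, whose critical orbits may be recurrent in any way.

Let us make the terms precise. Fix $3\le r\le\infty$. Let $\F^r$ be the space of $C^r$ maps $F\colon[0,1]\times I\to\interior I$ with the $C^r$ topology, and write $f_t=F(t,\cdot)$. This is a Baire space. A parameter $t$ is a {\em creation value} if for some $n$ and $x$ the function $\Phi(t,x)=f_t^n(x)-x$ satisfies
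\begin{equation}\label{eq:sn}
\Phi=\Phi_x=0\quad\text{and}\quad \Phi_t\,\Phi_{xx}<0
\end{equation}
at $(t,x)$. It is an {\em annihilation value} if the same holds with $\Phi_t\Phi_{xx}>0$. So at these values a pair of periodic orbits is born, respectively dies, in a non-degenerate saddle-node bifurcation. A parameter is {\em antimonotone} if each of its neighborhoods contains infinitely many values of both kinds.

\begin{definition}\label{def:attractor}
A {\em chaotic attractor} of $f$ is a union $A$ of disjoint non-trivial closed intervals $A_0,\dots,A_{q-1}$ which are cyclically permuted by $f$, such that
\begin{enumerate}
\item $f^q|A_0$ is topologically mixing;
\item the critical points in $A$ are non-degenerate and lie in $\interior A$;
\item the periodic points in $A$ are hyperbolic and lie in $\interior A$.
\end{enumerate}
A {\em trapping neighborhood} of $A$ is a finite union $N$ of closed intervals with $f(N)\subset\interior N$ and $\bigcap_n f^n(N)=A$.
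\end{definition}

Trapping neighborhoods always exist, see Lemma~\ref{lem:trap}. Our main result is the following.

\begin{theoremmain}[Antimonotonicity Conjecture]
There is a residual set $\mathcal R\subset\F^r$ with the following property. Let $F\in\mathcal R$, and let $t_0\in(0,1)$ be any parameter for which $f_{t_0}$ has a chaotic attractor containing at least two critical points. Let $N$ be a trapping neighborhood of this attractor. Then
\begin{enumerate}
\item $t_0$ is antimonotone, and the orbits which are created and annihilated can be found in $N$;
\item $t\mapsto h_{top}(f_t|N)$ is not monotone on any neighborhood of $t_0$.
\end{enumerate}
\end{theoremmain}

\begin{remark}
Genericity cannot be replaced by the assumption that the two critical orbits are disjoint. Take $q_t(x)=1-tx^2$ near a parameter at which $q_t$ is mixing on $[1-t,1]$ and has an infinite critical orbit. The critical points $0$ and $t^{-1/2}$ of $f_t=q_t\circ q_t$ then have disjoint orbits and lie in the interior of this attractor. Yet the family $f_t$ inherits monotonicity from the quadratic family.
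\end{remark}

\begin{remark}
A transitive cycle of intervals can fail Definition~\ref{def:attractor} only because of a degenerate critical point, a neutral periodic orbit, or a critical orbit which hits a critical or a periodic point (as at a crisis). We make no claim about those exceptional cycles.
\end{remark}

The Main Theorem will follow from the next result, in which the map is not assumed to be generic.

\begin{theorema}
Let $f\colon I\to\interior I$ be $C^r$, with a chaotic attractor containing at least two critical points and with trapping neighborhood $N$. Let $v$ be any $C^r$ function on $I$. Then arbitrarily $C^r$ close to $(f,v)$ there is a pair $(g,w)$ with the following property. For every family $g_t$ in $\F^r$ with $g_{t_0}=g$ and $\partial_tg_t|_{t=t_0}=w$, where $t_0\in(0,1)$,
\begin{enumerate}
\item $t_0$ is a limit of annihilation values with orbits in $\interior N$;
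\item $h_{top}(g_t|N)>h_{top}(g|N)$ for all $t<t_0$ sufficiently close to $t_0$.
\end{enumerate}
\end{theorema}

The method has a point in common with \cite{BvS}: the itineraries of the critical points are treated as independent coordinates, and rigidity guarantees that none of these coordinates is lost. The rigidity theorem for polynomials \cite{KSS} does not apply to the maps considered here. We use instead its counterpart for real analytic maps, from the preprint \cite{CvS} of Clark \& van Strien. It is stated as Theorem~\ref{thm:CvS}, and both of our theorems depend on it.

\subsection{Related results and some questions}
Density of hyperbolicity \cite{KSS1} says that a small perturbation can change the itinerary of a critical point in a chaotic attractor. Here we need to control two critical points at the same time, and the $C^r$ perturbation which is needed for this cannot be read off from \cite{KSS1}. Our proof produces it only by contradiction. This suggests the first of the following questions. The second asks for a description of the exceptional families.

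\begin{question}
Is every $C^r$ map with a chaotic attractor $A$ a $C^r$ limit of maps for which all the critical points coming from $A$ land on repelling periodic orbits?
\end{question}

\begin{question}
Suppose that the conclusion of the Main Theorem fails for a real analytic family. Must its critical orbits satisfy a relation, possibly involving a symmetry, which persists throughout the family?
\end{question}

\section{Strategy of the Proof, organization of the paper and notation}

The proofs in \cite{MTr,BvS} assign to a multimodal map the stunted sawtooth map with the same kneading invariants. The heights $\zeta_1,\dots,\zeta_b$ of its plateaus are coordinates on the model. They can be changed one at a time, and narrowing a plateau adds orbits without removing any. Rigidity then shows that the space of polynomials has as much freedom as the model. Our proof has local analogues of these two facts, and the walls defined below correspond to certain coordinate hyperplanes of the model.

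\subsection{Walls}
Fix a repelling periodic point $p$ in the attractor. The condition that the $i$-th critical point lands on $p$ along a given itinerary fixes the value of $\zeta_i$. We call the corresponding set of maps a {\em wall}. A family can cross a wall forwards (creating orbits) or backwards (destroying them).

In the model, walls which belong to different critical points cross each other. If such a crossing also occurs among smooth maps, then the mechanism of \cite{DG,DGK} shows that any given family can be perturbed so as to cross some wall backwards.

\subsection{The main steps in the proof}
The central step is Theorem~\ref{thm:backward}: every pair $(f,v)$ is close to a pair $(g,w)$ such that $w$ crosses a wall backwards at $g$. Suppose this were false. Then the walls near $f$ would be pairwise disjoint, and they would be graphs with a common Lipschitz constant. Between them we could fit a Lipschitz hypersurface which meets no wall, and all maps on it would have the same dynamics as $f$.

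A hypersurface is large enough to contain polynomials, even though $f$ is only smooth. But near a polynomial, rigidity says that two critical points impose two conditions, which is a contradiction.

It remains to see what a backward crossing does. It always annihilates periodic orbits (Lemma~\ref{lem:sn}). It need not lower the entropy, because other critical points may compensate. So we first move the other critical points into basins of periodic attractors (Proposition~\ref{prop:isolate}). Then only one coordinate of the model varies, and the entropy follows that coordinate (Proposition~\ref{prop:entropy}).

\subsection{Organization of the paper}
Section~\ref{sec:rigid} fixes a neighborhood of $f$ and puts rigidity in the form we need. Section~\ref{sec:tang} studies backward crossings. Section~\ref{sec:main} proves Theorem~A and the Main Theorem, assuming Theorem~\ref{thm:backward}. That theorem is proved in Section~\ref{sec:walls}.

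\subsection{Notation used in this paper}
\begin{itemize}
\item[-] A point $x$ {\em lands on} $y$ if $g^n(x)=y$ for some $n\ge1$. It is a {\em regular preimage} of $y$ if moreover $Dg^n(x)\ne0$.
\item[-] A {\em periodic attractor} is a periodic orbit which attracts a possibly one-sided neighborhood. A point is {\em attracted} if its orbit converges to a periodic attractor.
\item[-] A {\em bump} at a critical point $c$ is a $C^\infty$ function equal to $1$ near $c$. Its support is taken so small that it misses the other critical points, and all other points of the orbits under consideration.
\item[-] $E$ is the space of $C^r$ functions on $[-1,1]$ which vanish at $\pm1$.
\item[-] For $a>0$, $\An_a$ is the affine Banach space of functions which are holomorphic on the $a$-neighborhood of $[-1,1]$ in $\C$, continuous on its closure, real on the real line, and fix $\pm1$.
\end{itemize}

\section{Conjugacy classes near $f$ have the expected codimension}\label{sec:rigid}

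\subsection{Underlying theorems}
We rely on the following two results.

\begin{theorem}[Rigidity, see {\cite[Theorem A]{CvS}}]\label{thm:CvS}
Let $g$ be a real analytic map of $[-1,1]$ into itself which fixes $\pm1$. Assume that $g$ has $b$ critical points, all non-degenerate and interior, and that all its periodic points are hyperbolic. Let $m$ be the maximal number of attracted critical points whose orbits are infinite and pairwise disjoint. Let $a>0$ be small. Then, near $g$, the maps in $\An_a$ which have only hyperbolic periodic points and are conjugate to $g$ by an increasing homeomorphism form an embedded real analytic submanifold of codimension $b-m$.
\end{theorem}

\begin{theorem}[See {\cite[Theorems IV.A and IV.B$'$]{MS}} and \cite{Ko}]\label{thm:MMS}
Let $f$ be a $C^3$ interval map whose critical points are non-degenerate and interior. Then $f$ has no wandering intervals. If all periodic points of $f$ are hyperbolic, then there is an $n_0\ge2$ such that the following holds for every $g$ which is $C^3$ close to $f$. Each periodic orbit of $g$ of period $>n_0$ is hyperbolic repelling, or else lies in the closure of an immediate basin which contains a critical point.
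\end{theorem}

We also use that the entropy is continuous in the $C^1$ topology on interval maps with a bounded number of turning points \cite{MT,Mis}. By passing to an iterate, the same holds for maps of a finite union of intervals.

\subsection{Replacing $f$ outside the attractor}\label{sec:normal}
From now on $f$ has a chaotic attractor $A$, with critical points $c_1,\dots,c_k$ in $A$, and $k\ge2$. Since $f^q|A_0$ is mixing, all periodic points in $A$ are repelling, they are dense in $A$, and $h_{top}(f|A)>0$. In particular no $c_i$ is periodic.

\begin{lemma}\label{lem:trap}
The attractor $A$ has arbitrarily small trapping neighborhoods $N$ such that $f^m(N)\subset A$ for some $m$ and $N\setminus A$ contains no critical point. The endpoints of $N$ can be chosen in any set which is dense near $A$.
\end{lemma}

\begin{proof}
Attach a short outer collar to each $e\in\partial A$. If $f(e)\in\interior A$, choose it so short that its image lies in $\interior A$. If $f(e)\in\partial A$, choose it after the collar at $f(e)$, and so short that its image lies in the interior of the union of $A$ and that collar. These choices can be made in a consistent order because $\partial A$ contains no periodic point.
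\end{proof}

Fix such a neighborhood $N'$. Theorem~A only concerns the maps near $A$, so we may change $f$ outside $N'$. Rescale so that $I\subset(-\frac12,\frac12)$, and extend $f|N'$ to a $C^r$ map of $[-1,1]$ as follows.

Each of $[-1,-\frac12]$ and $[\frac12,1]$ is mapped into itself with positive derivative. The points $\pm1$ are repelling fixed points, and the rest of each of these intervals is attracted to one hyperbolic fixed point. In the remaining gaps we interpolate with non-degenerate critical points, placing the local maxima at heights in $(\frac12,1)$ and the local minima at heights in $(-1,-\frac12)$. A generic choice of the interpolation makes all periodic points hyperbolic. Indeed, a periodic orbit which meets $N'$ lies in $A$, and any other orbit which is not fixed in one of the two end intervals passes through a gap. It also makes the new critical orbits infinite and pairwise disjoint.

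In the remainder of this section, and in Sections~\ref{sec:tang} and~\ref{sec:walls}, $f$ denotes this extension. All maps $g$ are taken in $f+E$.

\subsection{The neighborhood $\U$}
Choose a periodic point $p\in A$ on which no critical point lands. By mixing, the preimages of $p$ are dense in $N'$, and by the choice of $p$ they are all regular. Choose a trapping neighborhood $N\subset\interior N'$ as in Lemma~\ref{lem:trap}, with one component around each $A_i$ and with endpoints which land on $p$. We make four more choices.
\begin{itemize}
\item Let $\ell$ be twice the period of $p$. Let $K_0$ be a small closed interval around $p$ on which the inverse branch $\psi$ of $f^\ell$ fixing $p$ is an increasing contraction. The point $p$ cuts $K_0$ into two {\em halves}.
\item Let $C_i\subset\interior A_i$ be a closed interval whose interior contains all critical points, and all points of $\orb(p)$, which lie in $A_i$.
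\item Let $q_0$ be an integer with $(k\log2)/q_0<h_{top}(f|A)$.
\item Let $X\subset N$ be a finite forward invariant set of preimages of $p$. We require that it contains $\partial N$ and a point in the interior of each half of $K_0$, and that it is dense enough for (U4) below to hold for $f$. This is possible since no $c_i$ is periodic.
\end{itemize}
For $g$ near $f$, the objects $c_i$, $p$, $\psi$, $X$ and $N$ have continuations, which we denote by the same letters. We fix a neighborhood $\U$ of $f$ such that every $g\in\U$ has the following properties.

\begin{itemize}
\item[(U1)] Theorem~\ref{thm:MMS} applies to $g$, and the periodic orbits of period $\le n_0$ are hyperbolic continuations of those of $f$. The critical points outside $N$ are attracted to the two fixed points above. Their orbits are infinite and pairwise disjoint, and their itineraries do not depend on $g$.
\item[(U2)] $g(N)\subset\interior N$, and $X$ consists of regular preimages of $p$.
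\item[(U3)] For each $i$, each half of $K_0$ has an iterate which contains $C_i$.
\item[(U4)] Each component of $N\setminus X$ contains at most one critical point, and this point does not return to the closure of the component in fewer than $q_0$ steps.
\item[(U5)] $h_{top}(g|N)>(k\log2)/q_0$.
\end{itemize}
Property (U3) can be arranged because, by mixing, it holds for $f$ with a neighborhood of $C_i$ in place of $C_i$. Every one-sided neighborhood of $p$ has an iterate which contains a half of $K_0$. So (U3) holds for these neighborhoods as well.

\begin{lemma}\label{lem:cover}
Let $g\in\U$.
\begin{enumerate}
\item For each $i$, each half of $K_0$ contains a regular preimage $x$ of $c_i$. The points $\psi^j(x)$ are then regular preimages of $c_i$ which converge to $p$ from that side.
\item The iterates of any one-sided neighborhood of $p$ cover $\bigcap_m g^m(N)$.
\end{enumerate}
\end{lemma}

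\begin{proof}
(1) By (U3), some $g^m-c_i$ changes sign on the given half. At a point where it does so, $g^m$ has no local extremum. All critical points of $g$ are turning points, so $Dg^m\neq0$ there.

(2) By (U3) it suffices to consider the set $R=\bigcup_{i,j}g^j(C_i)$. Each interval $g^j(C_i)$ contains a point of $\orb(p)$, so $R$ meets each component of $N$ in an interval. Also, $R$ contains $\orb(p)$ and the orbits of $c_1,\dots,c_k$. For large $m$ we have $g^m(\partial N)\subset\orb(p)$. Then the extreme values of $g^m$ on each component of $N$ lie in $R$, and therefore $g^m(N)\subset R$.
\end{proof}

The orbit segments from the points $\psi^j(x)$ to $c_i$ accumulate only on $\orb(p)$, and they contain no critical point before their last one. So the support of a bump can be chosen to miss all of them, apart from that last point.

\subsection{Maps with the same itineraries}
We call $g\in\U$ {\em tame} if all its periodic points are hyperbolic and its attracted critical points have infinite, pairwise disjoint orbits.

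\begin{proposition}\label{prop:codim}
Let $g\in\U$ be a tame polynomial with exactly $\nu$ critical points which are not attracted, and let $a$ be small. Consider the maps $g'\in\An_a$ near $g$ which have the same critical itineraries as $g$, and for which these $\nu$ points are still not attracted. They all lie in a submanifold of $\An_a$ of codimension $\nu$.
\end{proposition}

\begin{proof}
The attracted critical points of $g'$ converge to continuations of attractors of $g$. An orbit on the boundary of an immediate basin has at most twice the period of the attractor. So by Theorem~\ref{thm:MMS}, the orbits of $g'$ which are not hyperbolic repelling have period bounded in terms of $g$. It follows that, for $g'$ close to $g$, all periodic points of $g'$ are hyperbolic and the attractors of $g'$ are the continuations of those of $g$.

If a critical point of $g$ lands on a repelling periodic point, then for $g'$ it lands on the continuation of that point. Indeed, any other nearby point with the same itinerary is attracted.

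By tameness we can conjugate $g$ to $g'$ near the attractors in such a way that the attracted critical orbits correspond. The critical itineraries agree and neither map has wandering intervals. So pulling back along the laps extends this to a conjugacy on $[-1,1]$, see \cite[Section II.3]{MS}. Now apply Theorem~\ref{thm:CvS}, in which $b-m=\nu$.
\end{proof}

\section{Backward tangencies destroy periodic orbits and entropy}\label{sec:tang}

\begin{definition}\label{def:tang}
A map $g\in\U$ has a {\em tangency} at a critical point $c\in N$ if $g^n(c)=p$ for some $n$, and the orbit of $c$ contains no other critical point. In that case we write
$$Q=D^2g^n(c),\qquad J(w)=\frac{d}{ds}\Big|_{s=0}\big((g+sw)^n(c)-p_{g+sw}\big),\quad w\in E,$$
where $p_{g+sw}$ is the continuation of $p$. We say that $w$ unfolds the tangency {\em backwards} if $J(w)Q>0$.
\end{definition}

Note that $Q\ne0$. The functional $J$ is linear, and it is non-zero because $J(\beta)=Dg^{n-1}(g(c))$ for a bump $\beta$ at $c$. Since $Dg^n(c)=0$, it makes no difference in the definition of $J$ whether $c$ is kept fixed or replaced by its continuation. The sign of $J(w)Q$ does not depend on the choice of $n$.

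In Lemma~\ref{lem:sn} and Proposition~\ref{prop:entropy}, $g_t$ is a $C^r$ family in $\U$ with $g_0=g$, and its velocity at $t=0$ unfolds a tangency $g^n(c)=p$ backwards. Thus the function
$$\Phi(t,x)=g_t^n(x)-p_{g_t}$$
satisfies $\Phi=\Phi_x=0$ and $\Phi_t\Phi_{xx}>0$ at $(0,c)$.

\subsection{Saddle-nodes near a tangency}
The next lemma is the one-dimensional form of a classical fact, see \cite{GS}.

\begin{lemma}\label{lem:sn}
The parameter $0$ is a limit of annihilation values of $g_t$ whose orbits lie in $\interior N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}(1), some $g_t^m$ has an inverse branch $\theta_t$ which maps a neighborhood of $c$ into $K_0$. Put
$$\Phi_j(t,x)=g_t^n(x)-\psi_t^j(\theta_t(x)).$$
The maps $\psi_t$ form a $C^3$ family of contractions with fixed points $p_{g_t}$, so $\Phi_j\to\Phi$ in $C^2$ near $(0,c)$. The map $(\Phi,\Phi_x)$ has a regular zero at $(0,c)$. Hence there are points $(t_j,x_j)\to(0,c)$ at which $\Phi_j=\partial_x\Phi_j=0$ and $\partial_t\Phi_j\,\partial^2_{x}\Phi_j>0$.

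Now $g_t^{j\ell+m}$ is a local diffeomorphism which sends $\psi_t^j(\theta_t(x))$ to $x$. So near $(t_j,x_j)$, the function $g_t^{n+j\ell+m}(x)-x$ is $\Phi_j$ times a non-vanishing $C^2$ function. Therefore $t_j$ is an annihilation value.
\end{proof}

\subsection{Making the other critical points attracted}
The following proof is an induction on critical relations, of the kind used to deduce density of hyperbolicity from rigidity, see \cite{KSS}.

\begin{proposition}\label{prop:isolate}
Suppose that $g\in\U$ has a tangency $g^n(c)=p$. Then $g$ is a $C^r$ limit of maps which have the same tangency, and for which all other critical points are attracted to hyperbolic periodic attractors.
\end{proposition}

\begin{proof}
Let $W$ be a small neighborhood of $g$ within the set of maps with this tangency. A small perturbation supported away from the finite orbit of $c$ does not leave $W$.

{\bf Step 1.} Choose a map in $W$ for which the number of critical points in the basins of hyperbolic attractors is maximal, and shrink $W$ around it. Then this set of critical points is the same throughout $W$. Call the remaining critical points other than $c$ {\em free}. We assume that there are $\nu-1\ge1$ free points, and derive a contradiction.

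No free point is attracted, for any map in $W$. Otherwise its attractor would be neutral. A small perturbation near that orbit would make it hyperbolic and keep the critical point in its basin, contradicting maximality.

By Theorem~\ref{thm:MMS}, the orbits which are not hyperbolic repelling therefore have bounded period on $W$. We perturb away from the orbit of $c$, so that all orbits up to this period are hyperbolic and the attracted critical orbits are infinite and pairwise disjoint. These conditions are open. So after shrinking $W$ again, all maps in $W$ are tame.

{\bf Step 2.} No free point lands on $c$, for any $g'\in W$. Otherwise, let $c'$ be the last free point on such an orbit, say $g'^{\,m}(c')=c$, and let $\beta$ be a bump at $c'$. As $s$ ranges over a small interval around $0$, the point $(g'+s\beta)^m(c')$ sweeps out a neighborhood of $c$. So $(g'+s\beta)^{m+n}(c')$ sweeps out a one-sided neighborhood of $p$. By Lemma~\ref{lem:cover}(1) we can choose $s$ so that this point is a preimage of $c'$. Then $c'$ is periodic, which contradicts Step 1.

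{\bf Step 3.} Call a free point {\em bound} if it lands on a critical point. By Steps 1 and 2, the first critical point on which it lands is another free point, and these relations form no cycle. So at most $\nu-2$ free points are bound. Choose $g_1\in W$ for which their number $j$ is maximal.

Consider the $j$ equations which say that each bound point lands on the next critical point of its orbit, together with the equation of the tangency. Differentiating them along bumps at the $j$ bound points and at $c$ gives a diagonal matrix with non-zero diagonal entries. These bumps can be approximated by polynomials in $E$. By the implicit function theorem we may therefore assume that $g_1$ is a polynomial. Near $g_1$, the equations then define a submanifold $M\subset\An_a$ of codimension $j+1<\nu$.

By the maximality of $j$, a free point which is not bound for $g_1$ lands on no critical point for any nearby map in $M$. An itinerary can only change along a path if the orbit hits a critical point. So all critical itineraries are constant on a connected neighborhood of $g_1$ in $M$. By Proposition~\ref{prop:codim}, this neighborhood lies in a submanifold of codimension $\nu$. This is impossible, since $j+1<\nu$.
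\end{proof}

\subsection{The entropy follows the remaining critical point}
For stunted sawtooth maps, narrowing one plateau keeps all old orbits and adds new ones, see \cite{MTr,BvS}. The next proposition is a strict version of this for smooth maps.

\begin{proposition}\label{prop:entropy}
Assume in addition that all critical points of $g$ other than $c$ are attracted to hyperbolic periodic attractors. Then $h_{top}(g_t|N)>h_{top}(g|N)$ for all $t<0$ close to $0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Choose a finite union $D\subset N$ of closed intervals in the basins of these attractors, such that $g(D)\subset\interior D$ and $\interior D$ contains the critical points in $N$ other than $c$. The set $Y=X\cup\orb(c)\cup D$ is forward invariant and contains all critical points in $N$. No point of $Y$ is mapped to $c$.

Form a graph whose vertices are the components of $N\setminus Y$, with an arrow $K\to K'$ if $g(K)\supset K'$. The map $g$ is monotone on each vertex $K$ and sends $\partial K$ into $Y$, so $g(K)$ contains every vertex that it meets. Orbits which enter $Y$ carry no entropy. Hence $h_{top}(g|N)$ is the logarithm of the spectral radius of the graph, see \cite[Section 4.4]{ALM}. Let $\Gamma$ be an irreducible component with this spectral radius.

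{\bf Step 2.} Call a vertex {\em large} if one of its iterates contains a one-sided neighborhood of $p$. We claim that every vertex $K$ of $\Gamma$ is large.

If not, then no iterate of $K$ contains a point of $X$ in its interior. So each $g^j(K)$ lies in the closure of one component of $N\setminus X$. By (U4), $g^j(K)$ contains at most one critical point, and the times $j$ at which it contains a given $c_i$ are at least $q_0$ apart. Therefore $g^j|K$ has at most $2^{k(1+j/q_0)}$ laps. Each lap accounts for a bounded number of paths of length $j$ starting at $K$. This gives $h_{top}(g|N)\le(k\log2)/q_0$, contrary to (U5).

{\bf Step 3.} Each vertex of $\Gamma$ lies in $\bigcap_mg^m(N)$. An orbit which ends outside $Y$ has never visited $Y$. So by Lemma~\ref{lem:cover}(2) there is a path from every large vertex to $\Gamma$. Thus every large vertex which can be reached from $\Gamma$ belongs to $\Gamma$.

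By Step 2 and (U3), the iterates of a vertex of $\Gamma$ cover neighborhoods of $p$ and of $c$. It follows that $\Gamma$ contains both vertices adjacent to $p$. It also contains a vertex $K'$ with $c\in g(K')$; such a vertex is large because $g^n(c)=p$.

{\bf Step 4.} Let $t<0$ be small. Since $\Phi_t\Phi_{xx}>0$, the equation $g_t^n(x)=p$ has two solutions $c^-<c^+$ near $c$, and they have the same image under $g_t$. In $Y$, replace $c$ by the interval $K^*=[c^-,c^+]$, replace the other points of $X\cup\orb(c)$ by their continuations, and keep $D$. Then all vertices and arrows of $\Gamma$ persist for $g_t$.

In addition, $g_t(K')\supset K^*$, and $g_t^n(K^*)$ is a one-sided neighborhood of $p$. So some iterate of $g_t$ maps a subinterval of $K^*$ onto a vertex adjacent to $p$. We add this itinerary to $\Gamma$ as a new chain of vertices, leading from $K'$ back to $\Gamma$. By the Perron--Fr\"obenius theorem the enlarged graph has a strictly larger spectral radius.

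Two paths in the enlarged graph which start at the same vertex first differ by entering intervals with disjoint interiors. So the variation of $g_t^j$ on $N$ is at least a constant times the number of paths of length $j$ from a given vertex. The entropy is the growth rate of the variation \cite{MSz}, and the proposition follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

In this section we use Theorem~\ref{thm:backward}, which is proved in the next section. Note first that if $N_1,N_2$ are trapping neighborhoods of $A$, then every map near $f$ has an iterate which sends each of them into the other. So for such a map they contain the same periodic orbits and carry the same entropy.

\begin{proof}[Proof of Theorem~A]
Let $\tilde f$ be the extension of $f|N'$ from Section~\ref{sec:normal}, and extend $v|N'$ to $\tilde v\in E$. By Theorem~\ref{thm:backward} there is a pair $(\tilde g,\tilde w)$ arbitrarily close to $(\tilde f,\tilde v)$ such that $\tilde w$ unfolds a tangency of $\tilde g$ backwards. This sign condition is open among maps with the same tangency. So by Proposition~\ref{prop:isolate} we may assume that the other critical points of $\tilde g$ are attracted to hyperbolic attractors.

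Fix a smooth function $\chi$ which is supported in $N'$ and equals $1$ on a neighborhood of the smaller trapping neighborhood used in Section~\ref{sec:rigid}. Put
$$g=f+\chi\cdot(\tilde g-\tilde f),\qquad w=v+\chi\cdot(\tilde w-\tilde v).$$
Let $g_t$ be a family through $g$ with velocity $w$ at $t_0$. On that neighborhood it agrees with $\tilde g+\chi\cdot(g_t-g)$, which lies in $\U$ for $t$ near $t_0$. Lemma~\ref{lem:sn} and Proposition~\ref{prop:entropy} applied to this family give the two assertions.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $T\subset(0,1)$ be an open interval and let $N$ be a finite union of closed intervals, all with rational endpoints. We define four subsets of $\F^r$.
\begin{itemize}
\item $O_1(T,N)$ consists of the families with an annihilation value in $T$ whose orbit lies in $\interior N$.
\item $O_2(T,N)$ consists of the families for which there are $t_1<t_2$ in $T$ such that both maps $f_{t_i}$ send $N$ into $\interior N$ and have only non-degenerate critical points in $N$, and $h_{top}(f_{t_1}|N)>h_{top}(f_{t_2}|N)$.
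\item $O_3(T,N)$ and $O_4(T,N)$ are defined in the same way, with the direction of the parameter reversed.
\end{itemize}
These sets are open, by the implicit function theorem and the continuity of the entropy. So their boundaries are closed and nowhere dense. Let $\mathcal R$ be the complement of the union of these countably many boundaries.

Take $F\in\mathcal R$ and $t_0$ as in the theorem, and write $f=f_{t_0}$. By Lemma~\ref{lem:trap} we may assume that $N$ is small and has rational endpoints. Let $T\ni t_0$ be any rational interval.

Approximate $F$ by a polynomial $P(t,x)$, and put $v=\partial_tP(t_0,\cdot)$. Take $(g,w)$ close to $(f,v)$ as in Theorem~A. The family
$$g_t=P(t,\cdot)-P(t_0,\cdot)+g+(t-t_0)(w-v)$$
is as close to $F$ as we like. It passes through $g$ with velocity $w$, so it lies in $O_1(T,N)\cap O_2(T,N)$. Hence $F$ lies in the closures of these two sets. Since $F\in\mathcal R$, it lies in the sets themselves. Reversing the parameter gives $F\in O_3(T,N)\cap O_4(T,N)$.

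Since $T$ is arbitrarily small, this proves assertion (2). The map $f$ has no neutral periodic orbit in $N$, so the creation and annihilation values that we found differ from $t_0$. Hence infinitely many of each kind accumulate on $t_0$, which is assertion (1).
\end{proof}

\section{Every direction is close to a backward direction}\label{sec:walls}

We return to the setting of Section~\ref{sec:rigid}.

\begin{theorem}\label{thm:backward}
Let $U\subset\U$ be a neighborhood of $f$, and let $V\subset E$ be a non-empty open set. Then there are $g\in U$ with a tangency, and $w\in V$ which unfolds this tangency backwards.
\end{theorem}

The rest of this section is the proof. Suppose that the theorem is false. Let $\|\cdot\|$ be the $C^r$ norm. If $r=\infty$, let it be a $C^s$ norm, with $s\ge3$ so large that $U$ contains a ball around $f$ and $V$ contains a ball. We may assume that $U$ is such an open ball, and that $V$ is the open ball of radius $\eta$ around a non-zero polynomial $v\in E$.

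For each tangency of a map in $U$ we have $J(w)Q\le0$ for all $w\in V$. Since $J$ is a non-zero linear functional, it cannot vanish on $V$. Therefore
\begin{equation}\label{eq:cone}
J(v)\,Q<0\quad\text{and}\quad |J(u)|\le\eta^{-1}\|u\|\,|J(v)|\quad\text{for all }u\in E.
\end{equation}

\subsection{Walls of different critical points do not meet}
The second half of the next proof is the mechanism of \cite{DG,DGK}.

\begin{lemma}\label{lem:one}
For each $g\in U$, at most one critical point lands on $p$.
\end{lemma}

\begin{proof}
Suppose that two do. Let $c'$ be the last critical point on one of their orbits. Then $g$ has a tangency at $c'$, say $g^m(c')=p$. There is also a critical point $c\ne c'$ which lands on $p$, and whose orbit contains no critical points other than $c$ and possibly $c'$.

{\bf Step 1.} We may assume that $c$ lands on $c'$. If it does not, then $g$ has a tangency $g^n(c)=p$. Let $\beta$ be a bump at $c$. For small $s$, the point $(g+s\beta)^n(c)$ sweeps out a neighborhood of $p$. By Lemma~\ref{lem:cover}(1) we can choose an arbitrarily small $s$ for which it is a regular preimage of $c'$. This does not change the orbit of $c'$.

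{\bf Step 2.} So assume that $g^n(c)=c'$, with no critical point in between. Let $\beta,\beta'$ be bumps at $c,c'$. For small $\delta$, choose $s(\delta)$ near $0$ with $(g+s(\delta)\beta)^n(c)=c'+\delta$, and put
$$g_\delta=g+s(\delta)\,\beta+\big(g(c')-g(c'+\delta)\big)\beta'.$$
Then $g_\delta\to g$ as $\delta\to0$. Moreover $g_\delta^{n+1}(c)=g(c')$, and so $g_\delta^{n+m}(c)=p$. For $\delta\ne0$ this is a tangency at $c$, with
$$Q_\delta=Dg^{m-1}(g(c'))\cdot Dg(c'+\delta)\cdot D^2g_\delta^n(c).$$
The first and last factors keep their signs as $\delta$ passes through $0$, while the middle factor changes sign.

Let $J_\delta$ be the functional of this tangency, and let $J'$ be that of the tangency of $g$ at $c'$. By the chain rule,
$$\lim_{\delta\to0}J_\delta(v)=J'(v)+Dg^m(c')\cdot\frac{d}{ds}\Big|_{s=0}(g+sv)^n(c)=J'(v),$$
because $Dg^m(c')=0$. This limit is non-zero by \eqref{eq:cone}. So $J_\delta(v)Q_\delta>0$ for small $\delta$ of one of the two signs, which contradicts \eqref{eq:cone}.
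\end{proof}

\subsection{A hypersurface which meets no wall}
Fix $x_0$ with $v(x_0)\ne0$, and let
$$B=\{u\in E\,;\ u(x_0)=0,\ \|u\|<\rho\}.$$
Choose $\eps>0$ and $\rho\le\eta\eps/100$ so small that
$$g_{u,s}=f+u+sv\in U\quad\text{for all }u\in B,\ |s|<\eps .$$
Each map near $f$ has a unique representation of this form, and $(u,s)$ depends continuously on the map. We call $(u,s)$ a {\em wall point} if some critical point of $g_{u,s}$ lands on $p$. By the choice of $p$, the point $(0,0)$ is not a wall point.

\begin{lemma}\label{lem:sigma}
There is a Lipschitz function $\sigma\colon B\to(-\eps,\eps)$ with $\sigma(0)\ge0$ such that neither its graph nor the segment $\{0\}\times[0,\sigma(0)]$ contains a wall point.
\end{lemma}

\begin{proof}
{\bf Step 1.} Put $\Theta_{i,n}(u,s)=g_{u,s}^n(c_i)-p$. By Lemma~\ref{lem:one}, each zero of $\Theta_{i,n}$ is a tangency, and the derivative of $\Theta_{i,n}$ there is the functional $J$. By \eqref{eq:cone} and the implicit function theorem, the zero set is locally the graph of a function $s(u)$ with derivative of norm at most $1/\eta$. The zero set is also closed.

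Consequently, a zero $(u_0,s_0)$ with $|s_0|\le\eps/4$ can be continued along every segment in $B$, and along each segment $s$ changes by at most $2\rho/\eta\le\eps/50$. Since $B$ is convex, these continuations fit together to form an $\eta^{-1}$-Lipschitz function $\varphi\colon B\to(-\eps,\eps)$ whose graph consists of zeros of $\Theta_{i,n}$. We call $\varphi$ a {\em sheet}.

{\bf Step 2.} Two sheets are either equal or nowhere equal. Indeed, suppose that sheets belonging to $\Theta_{i,n}$ and $\Theta_{i',n'}$ meet, where $n\le n'$. By Lemma~\ref{lem:one} we have $i=i'$. Then $n'-n$ is a multiple of the period of $p$, so both sheets consist of zeros of $\Theta_{i,n'}$. By local uniqueness and the connectedness of $B$ they coincide. Thus distinct sheets are strictly ordered, and the order can be read off at $u=0$.

{\bf Step 3.} If $(0,s_0)$ is a wall point, then wall points $(0,s)$ accumulate on it from both sides. To see this, recall that $X$ has a point $x$ in the interior of each half of $K_0$. The points $\psi^j(x)$ are preimages of $p$. They depend continuously on $s$ and converge uniformly to $p$, from either side. The relevant function $\Theta_{i,n}(0,s)$ has a simple zero at $s_0$. So by the intermediate value theorem, on each side of $s_0$ there are parameters $s$ arbitrarily close to $s_0$ for which $g_{0,s}^n(c_i)$ is one of the points $\psi^j(x)$.

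{\bf Step 4.} Call a sheet {\em upper} if $0<\varphi(0)<\eps/4$, and {\em lower} if $-\eps/4<\varphi(0)<0$. By Steps 2 and 3, each upper sheet lies strictly above another upper sheet, and each lower sheet lies strictly below another lower sheet. Define
$$\sigma(u)=\min\big\{\eps/8,\ \inf\{\varphi(u)\,;\ \varphi\text{ is an upper sheet}\}\big\}.$$
This function is Lipschitz, $\sigma(0)\ge0$, and $-\eps/100\le\sigma\le\eps/8$. It lies strictly below each upper sheet. Every lower sheet lies below all upper sheets and below $\eps/8$. Since no lower sheet is the highest one, $\sigma$ lies strictly above each lower sheet.

A wall point on the graph of $\sigma$, or on the segment $\{0\}\times[0,\sigma(0)]$, would lie on a sheet $\varphi$ with $0<|\varphi(0)|<\eps/4$. We have just excluded this.
\end{proof}

Let $\Sigma=\{g_{u,\sigma(u)}\,;\ u\in B\}$.

\subsection{The dynamics is constant on $\Sigma$}

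\begin{lemma}\label{lem:conj}
Every $g\in\Sigma$ is tame and has the same critical itineraries as $f$. None of its critical points $c_1,\dots,c_k$ is attracted.
\end{lemma}

\begin{proof}
{\bf Step 1.} By Lemma~\ref{lem:sigma} there is a path from $f$ to $g$ along which no critical point lands on $p$. For maps on this path, put $X_n=N\cap g^{-n}(X)$. We claim that the points of $X_n$ move continuously along the path, that they do not collide, and that they never meet a critical point.

This is true for $X_0=X$; assume it for $X_n$. The set $X_{n+1}$ has one point in a lap of $g|N$ for each point of $X_n$ in the image of that lap. An endpoint of this image is either a critical value, which never belongs to $X_n$, or the image of a point of $\partial N$, which is always the same point of $X$. The claim follows for $X_{n+1}$.

We obtain an order preserving bijection from the set $\bigcup_nX_n$ of $g$ to that of $f$. It commutes with the dynamics and respects the positions of the critical points. The set $\bigcup_nX_n$ of $f$ is dense in $N$. So the bijection extends to a continuous monotone surjection $\pi$ between the two copies of $N$, with
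$$\pi\circ g=f\circ\pi\quad\text{and}\quad\pi(c_i)=c_i .$$
The map $\pi$ is constant on each interval which contains no preimage of $p$.

{\bf Step 2.} All periodic points of $g$ in $N$ are hyperbolic repelling. For periods up to $n_0$ this is (U1). For a larger period, the alternative in Theorem~\ref{thm:MMS} would place some $c_i$ in an immediate basin. The component of this basin which contains $c_i$ is a periodic interval without preimages of $p$, so $\pi$ is constant on it. Then $c_i$ would be periodic for $f$, which is false.

In particular no $c_i$ is attracted. Together with (U1) and Theorem~\ref{thm:MMS}, this shows that $g$ is tame.

{\bf Step 3.} Suppose that some fiber of $\pi$ is a non-trivial interval. The map $g|N$ has no wandering intervals and no periodic attractors, so two iterates of this fiber intersect. Hence there is a non-trivial fiber over a periodic point of $f$. No fiber over this periodic orbit contains a critical point, since no $c_i$ is periodic for $f$. So an iterate of $g$ maps the fiber monotonically into itself, and therefore has a periodic point there which is not hyperbolic repelling. This contradicts Step 2.

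Thus $\pi$ is a conjugacy, and $c_1,\dots,c_k$ have the same itineraries for $g$ as for $f$. For the critical points outside $N$ this is part of (U1).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:backward}}
Polynomials are dense in $f+E$, so some $g_{u,s}$ with $u\in B$ is a polynomial. Since $v$ is a polynomial, so is
$$g=g_{u,s}+(\sigma(u)-s)\,v\in\Sigma .$$
By Lemma~\ref{lem:conj} and Proposition~\ref{prop:codim}, the part of $\Sigma\cap\An_a$ near $g$ is contained in a submanifold $M\subset\An_a$ of codimension $k\ge2$.

On the other hand, near $g$ the set $\Sigma\cap\An_a$ is the zero set of the continuous function $g_{u,s}\mapsto s-\sigma(u)$. This function is positive at $g+\tau v$ and negative at $g-\tau v$ for small $\tau>0$. Because $M$ has codimension at least two, its complement in a small coordinate ball around $g$ is connected and dense. So the function takes both signs on this complement, and hence vanishes somewhere on it. This gives a point of $\Sigma$ near $g$ which is not in $M$, a contradiction. \qed

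\end{document}
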